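\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Creating triple-NOON states via collective tunneling at a rate independent of the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Triple-NOON states superpose the three configurations in which $N$ bosons all occupy the same one of three modes. They can be produced by collective tunneling in a three-site lattice, but the required time rises steeply with $N$, even when tunneling is assisted by chaos. We prove that this rise can be removed in the symmetric Bose-Hubbard trimer. The interaction $U$ is constant, and the only control is a periodic modulation of the common hopping between zero and an arbitrarily small value $J$. For all sufficiently large $N$, a triple-NOON state is reached with fidelity $1-\eps$ in a time of order $\hbar/(\eps J)+\hbar/(\eps^{3/2}U)$, while the probability of finding all atoms on the same site never drops below $1-\eps$. No modulation that meets these requirements is faster by more than a constant factor. If only the final fidelity is prescribed, a time of order $\hbar/J+\hbar/(\eps^{1/2}U)$ suffices, which for weak hopping is the tunneling time of a single atom.
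\end{abstract}

\maketitle

A superposition of $N$ bosons that all occupy one mode or all occupy another accumulates a phase $N$ times faster than a single particle. This makes NOON states a benchmark of quantum metrology \cite{Boto,Pezze}, and their multimode versions allow several phases to be estimated at once \cite{Humphreys}. With ultracold atoms they arise from collective tunneling in the self-trapping regime, where the interaction prevents the atoms from changing site one by one \cite{Carr}. The obstacle is the time that this process takes.

Vanhaele, B\"acker, Ketzmerick, and Schlagheck \cite{VBKS} showed that a sinusoidal modulation of the hopping accelerates collective tunneling in a symmetric trimer by orders of magnitude (see Refs.~\cite{Watanabe,VS} for two sites). Their computed triple-NOON times nevertheless grow from $4.7\times10^2$ to $4.3\times10^6$ inverse hopping rates between $N=5$ and $N=9$. They also observed that speed is paid for with purity, i.e., with the probability that all atoms share one site. Later work uses counterdiabatic driving \cite{Dengis1,Dengis2,Dengis3}. The multimode protocol of Ref.~\cite{Dengis2} rests on the $N$-atom coupling $NJ^N/[(N-1)!\,U^{N-1}]$, which decays factorially if the ratio of the hopping $J$ to the interaction $U$ stays bounded. With site offsets and a modulated interaction, times of a few hundred $\hbar/J$ were found numerically for $N\le10$ \cite{Compagno}. Short times at large $N$ are known if the one-body terms may be as strong as desired. Fractional revivals then give three-component cat states in a time of order $\hbar/U$ \cite{Dunningham}, and all-to-all coupled qubits admit GHZ encoding in a time of order $\ln N/N$ \cite{Shou}, improving on Ref.~\cite{Yin}. In a lattice, such control calls for a hopping that grows with $N$ and lifts the self-trapping.

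In this paper, we determine how fast collective tunneling can be made at a given hopping strength and purity. We keep the Hamiltonian, the initial state, and the target of Ref.~\cite{VBKS}, and change only the waveform of the driving. We prove matching upper and lower bounds on the triple-NOON time, neither of which depends on $N$. In each period, the driving detaches a small amplitude from the self-trapped state and carries it through Fock space to the other sites. Its ingredients include ladder climbing and autoresonance \cite{Marcus,Barth}, the backward design of pulse sequences \cite{Law}, and the phase acquired along a closed loop of displacements \cite{Sorensen}.

Consider the trimer Hamiltonian
\begin{equation}\label{H}
\hat H(t)=-\tilde J(t)\hat K+\frac U2\sum_{l=0}^2\hat n_l(\hat n_l-1),
\end{equation}
with $\hat K=\sum_{l\ne l'}\hat a_l^\dagger\hat a_{l'}$, $U>0$, and a piecewise continuous hopping $0\le\tilde J(t)\le J$. Let $\ket l$ be the state with all atoms on site $l$, and set $P=\sum_l\ket l\bra l$ and $Q=1-P$. The system starts in $\psi(0)=\ket0=\ket{N,0,0}$, and its instantaneous purity is $p(t)=\|P\psi(t)\|^2$. The target is
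\begin{equation}\label{target}
\tfrac1{\sqrt3}\left(\ket0+e^{-2\pi i/3}\ket1+e^{-2\pi i/3}\ket2\right).
\end{equation}
We define the triple-NOON time $\tau$ as the infimum, over all drivings, of the time needed to reach a squared overlap of at least $1-\eps$ with this state while keeping $p(t)\ge1-\eps$ throughout.

Our main result is the following. \emph{There are absolute constants $c,C,\eps_0>0$ such that, for $0<\eps\le\eps_0$,}
\begin{equation}\label{main}
c\left(\frac{\hbar}{\eps J}+\frac{\hbar}{\eps^{3/2}U}\right)\le\tau\le
C\left(\frac{\hbar}{\eps J}+\frac{\hbar}{\eps^{3/2}U}\right).
\end{equation}
\emph{The lower bound holds for all $N\ge4$. The upper bound holds for all $N\ge N_0(\eps,J/U)$ and is achieved by a periodic driving. In the same ranges of $N$, the time $\tau_0$ defined without the condition on $p(t)$ obeys}
\begin{equation}\label{free}
c\,\frac\hbar J\le\tau_0\le C\left(\frac\hbar J+\frac{\hbar}{\eps^{1/2}U}\right).
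\end{equation}
In the proofs we set $\hbar=U=1$, and all constants implied by $O(\cdot)$ are absolute. Up to a constant, $\hat H=-\hat D-\tilde J\hat K$ with $\hat D=\hat n_0\hat n_1+\hat n_1\hat n_2+\hat n_2\hat n_0$. The eigenvalues of $\hat D$ are nonnegative integers, and $P$ projects onto its kernel.

We begin with the lower bounds. Let $\hat n_c=\min\{\max\{\hat n_0,1\},N-1\}$. The commutator $[\hat K,\hat n_c]$ acts within the range of $Q$. Its matrix elements are bounded in modulus by those of $\hat a_0^\dagger(\hat a_1+\hat a_2)+\mathrm{H.c.}$, whose norm is $\sqrt2N$. Hence $|d\langle\hat n_c\rangle/dt|\le\sqrt2NJ(1-p)$. Since $\langle\hat n_c\rangle$ must decrease by at least $(N-2)/2\ge N/4$,
\begin{equation}\label{low1}
J\int[1-p(t)]\,dt\ge\frac1{4\sqrt2}.
\end{equation}
This gives $\tau\ge c/(\eps J)$ and $\tau_0\ge c/J$.

To obtain the term $\eps^{-3/2}$, we follow a quantity that hopping cannot change. For a normalized orbital $u\in\mathbb C^3$, let $\ket{u^N}$ be the condensate in $u$, and write $\delta=1-|u_0|^2$ and $s^2=1-|u_0|^{2N}$. Define
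\begin{equation}
\mathcal A(t)=\max_{u:\;s^2\le1/2}|\langle u^N|\psi(t)\rangle| .
\end{equation}
In this domain $N\delta\le2s^2$, and $|u_1|^N+|u_2|^N\le\delta^2\le s^2/8$. As long as $c_0=|\langle0|\psi\rangle|\ge1/2$, it follows that
\begin{align}
|\langle u^N|\psi\rangle|&\le c_0\sqrt{1-s^2}+s^2/8+s\sqrt\eps\nonumber\\
&\le c_0-s^2/8+s\sqrt\eps .
\end{align}
Thus $c_0\le\mathcal A\le c_0+2\eps$, and each maximizer has $s\le8\sqrt\eps$ and $N\delta\le128\eps$. For small $\eps$ it lies inside the domain. Let $\Pi_j$ project onto the states with exactly $j$ atoms outside a maximizing orbital $u$. Stationarity with respect to $u$ means that $\Pi_1\psi=0$.

The function $\mathcal A$ is Lipschitz, and at almost every $t$ its derivative equals that of $|\langle u^N|\psi(t)\rangle|$ at fixed maximizer. We have $\hat H\ket{u^N}=(\Pi_0+\Pi_1+\Pi_2)\hat H\ket{u^N}$. The first term only changes the phase of the overlap, the second does not contribute, and the third stems from the interaction alone. If $f_l$ is the projection of the orbital of site $l$ orthogonal to $u$, then $\|f_0\|^2=\delta$ and
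\begin{equation}
\|\Pi_2\hat H\ket{u^N}\|=\binom N2^{1/2}\Big\|\sum_lu_l^2f_l\otimes f_l\Big\|\le\sqrt2N\delta .
\end{equation}
Moreover, $\|\Pi_2\ket0\|\le s$, and $\|\Pi_2\ket l\|^2\le\binom N2\delta^{N-2}\le(N\delta)^2$ for $l=1,2$. Therefore $\|\Pi_2\psi\|=O(\sqrt\eps)$ and
\begin{equation}\label{low2}
|d\mathcal A/dt|=O(\eps^{3/2}).
\end{equation}
By the time $c_0^2$ first reaches $1/2$, $\mathcal A$ has fallen from $1$ to at most $2^{-1/2}+2\eps$. This proves $\tau\ge c\,\eps^{-3/2}$ and completes the lower bound in Eq.~\eqref{main}. Note that Eq.~\eqref{low2} holds for any one-body driving, including tilts and complex hoppings of unlimited strength.

The upper bounds rest on an \emph{exchange pulse}. Let $\ket{l;l'}$ have $N-1$ atoms on site $l$ and one on site $l'$, and define $S\ket{l;l'}=\ket{l';l}$. We will show that for every small $\lambda>0$, every phase $\gamma$, and $N\ge N_0(\lambda,J)$, there is a driving of duration $O(1/\lambda+1/J)$ whose propagator satisfies, up to a global phase,
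\begin{equation}\label{W}
\begin{aligned}
W\ket l&=\ket l+O(\lambda^2),\\
W\ket{l;l'}&=e^{i\gamma}S\ket{l;l'}+O(\lambda),
\end{aligned}
\end{equation}
with $\|QW(t)P\|=O(\lambda)$ at all intermediate times. This pulse moves $N-2$ atoms if one atom has gone ahead, and none otherwise.

Before constructing $W$, we derive Eq.~\eqref{main} from it. Near the state $\ket0$, write $\ket{k,n}$ for $\ket{N-k-n,k,n}$, so that $-D=-N(k+n)+q$ with $q=k^2+kn+n^2$. Let $f(t)$ be bounded and piecewise Lipschitz on a bounded interval, and choose
\begin{equation}\label{corner}
\tilde J=N^{-1/2}\left(2|f|+fe^{iNt}+f^*e^{-iNt}\right),
\end{equation}
which lies in $[0,J]$ for large $N$. After removal of the phases $e^{iNt(k+n)}$, the evolution of any state with bounded $k+n$ converges for $N\to\infty$ to the one generated by
\begin{equation}\label{h}
\hat h=\hat q-f(\hat a_1^\dagger+\hat a_2^\dagger)-f^*(\hat a_1+\hat a_2).
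\end{equation}
Indeed, the matrix elements that change $k+n$ are $O(|f|\sqrt{k+n+1})$. The second moment of $k+n$ therefore stays bounded independently of $N$, and $k+n$ can be truncated with arbitrarily small error. In the truncated space, the oscillating terms vanish upon integration by parts, and the hopping between sites 1 and 2 vanishes as $N^{-1/2}$. The convergence is uniform in time and in the phases of the pulses used below. In particular, a short pulse $f$ realizes the displacement
\begin{equation}\label{disp}
\exp[\alpha(\hat a_1^\dagger+\hat a_2^\dagger)-\mathrm{H.c.}],\qquad\alpha=i\!\int\! f\,dt,
\end{equation}
to any desired accuracy. Since $\hat H$ commutes with all permutations of the sites, the same holds near $\ket1$ and $\ket2$.

Let $R$ be this kick with $\alpha=i\eta$, followed by free evolution up to the total duration $2\pi$, at which the removed phases equal one. Take $\gamma=\pi/2$ and $\lambda\le\eta\ll1$, and consider the cycle $V=(WR)^4$. Define $b\ket l=\sum_{l'\ne l}\ket{l;l'}$, so that
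\begin{equation}
b^\dagger b=2,\qquad b^\dagger Sb=M\equiv\sum_{l\ne l'}\ket{l'}\bra l .
\end{equation}
Let $\sigma$ be a unit vector in the range of $P$, and let $e$ be a combination of the $\ket{l;l'}$. Acting on $\sigma+\eta e$, the kick replaces $e$ by $e+ib\sigma$ and adds $\eta^2(ib^\dagger e-\sigma)+O(\eta^3)$ to the $P$ component. All other terms are $O(\eta^2)$ and lie in the range of $Q$. They feed back into that of $P$ only at order $\eta^3$, since $\|PWQ\|=\|QWP\|=O(\lambda^2)$. The recursion $e\mapsto iS(e+ib\sigma)$ runs through the closed loop
\begin{equation}
0,\quad-Sb\sigma,\quad-(S+i)b\sigma,\quad-ib\sigma,\quad0 .
\end{equation}
Adding the four increments gives $\|QVP\|=O(\eta^2)$ and
\begin{equation}\label{PVP}
PVP=P-2i\eta^2M+O(\lambda^2+\eta^3).
\end{equation}
By permutation symmetry, $PVP$ has one eigenvalue $v_+$ on the symmetric vector, where $M=2$, and one eigenvalue $v_-$ on its complement, where $M=-1$. Unitarity gives $|v_\pm|=1-O(\eta^4)$. We fix $\lambda/\eta$ to be a small constant, so that $\arg(v_-/v_+)$ lies between $5\eta^2$ and $7\eta^2$. Some integer $L=O(\eta^{-2})$ then satisfies $L\arg(v_-/v_+)=2\pi/3+O(\eta^2)$. A relative phase $2\pi/3$ between the two components of $\ket0$ yields exactly the state \eqref{target}, up to a global phase.

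The amplitudes that leak out in successive cycles must be kept from adding up coherently. We append to each cycle the same pause $t_0\in[0,2\pi]$, which gives the Floquet operator $F=e^{it_0\hat D}V$. The power $F^j$ is a polynomial in $e^{it_0}$ with constant term $(PV)^j$. For a normalized eigenvector $\sigma$ of $PVP$ with eigenvalue $v$, put $\delta_j=\|F^j\sigma-(v/|v|)^j\sigma\|$. Averaging over $t_0$ then gives
\begin{equation}
\overline{\delta_j^2}=2(1-|v|^j)=O(j\eta^4).
\end{equation}
Since $\delta_{j+j'}\le\delta_j+\delta_{j'}$, binary expansion shows that $\max_{j\le L}\delta_j\le\sum_{2^a\le L}\delta_{2^a}$. The average of this sum is $O(\sqrt L\eta^2)=O(\eta)$. Hence a single value of $t_0$ makes $\delta_j=O(\eta)$ for all $j\le L$ and for both components of $\ket0$. Within a period, the norm of $Q\psi$ grows by at most $O(\eta)$. We obtain $1-p(t)=O(\eta^2)$ throughout, and an infidelity $O(\eta^2)$ after $L$ periods of length $O(1/\eta+1/J)$. Taking $\eta$ to be a small multiple of $\sqrt\eps$ yields the upper bound in Eq.~\eqref{main}.

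It remains to construct $W$. Its first half loads $\ket{0;1}$ into a wave packet in Fock space, transports this packet to $k\approx N/2$, and brings it to rest. Its second half is the same waveform played backwards. The errors are controlled by a time-dependent wave-operator expansion, in the spirit of Refs.~\cite{Bloch,Nenciu}, which we now state.

Consider $i\partial_t\psi=(A+B)\psi$, where $A$ and $B$ depend on a slow variable $s$ with $ds/dt=\rho$. Let $\Pi$ be a fixed projector of finite rank with $A\Pi=\Pi A=0$, and let $G$ invert $A$ on the complement, with $G\Pi=0$. Define $w_0=0$ and $w_{j+1}=G\mathcal F(w_j)$, where
\begin{equation}\label{rec}
\mathcal F(w)=i\rho\,\partial_sw+w\Pi B(\Pi+w)-(1-\Pi)B(\Pi+w).
\end{equation}
If $\varphi(t)$ in the range of $\Pi$ solves $i\partial_t\varphi=\Pi B(\Pi+w_r)\varphi$, substitution shows that $\psi_r=(\Pi+w_r)\varphi$ obeys
\begin{equation}\label{res}
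(i\partial_t-A-B)\psi_r=[\mathcal F(w_r)-\mathcal F(w_{r-1})]\varphi .
\end{equation}
Suppose that, on the vectors occurring in the recursion,
\begin{equation}\label{hyp}
G=O(1/\Gamma),\quad GB=O(\mu),\quad\rho,\ \Pi B=O(\mu\Gamma),
\end{equation}
with $\mu$ small. These estimates are understood to include all $s$ derivatives and, for wave packets, all Schwartz seminorms. The scales may depend on $s$, provided that their derivatives are bounded by constants times the scales themselves. Equation \eqref{rec} then shows that each iteration gains a factor $\mu$ in $w_{j+1}-w_j$. Consequently $w_r$ obeys any bound of this type that $w_1=-GB\Pi$ obeys, and the residual \eqref{res} is $O(\mu^r)\|\varphi\|$ times the size of $B$ and $\rho$. In all our applications $\|\varphi\|=O(\|\psi_r\|)$. The physical evolution is unitary, so Gronwall's inequality keeps $\varphi$ bounded, and the error of $\psi_r$ is at most the time integral of the norm of the residual.

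We treat the transport first, since it determines which state has to be loaded. The center $x(t)$ of the packet moves from $k_1=\lceil\lambda^{-9/10}\rceil$ to $N/2-m$. Here $m\ge k_1$ is chosen large depending on $\lambda$, and $N$ is chosen last. We use the chirped driving
\begin{equation}\label{chirp}
\begin{gathered}
\tilde J=\frac{2\sqrt2\,\Omega}{g}\left[1+\cos(\theta-\pi/4)\right],\\
\dot\theta=\omega\equiv N-2x,\qquad\dot x=2\Omega,
\end{gathered}
\end{equation}
with $g=\sqrt{x(N-x)}$ and
\begin{align}
\frac1\Omega&=\frac1{\lambda d^{5/4}}+\frac6{Jg},\label{Omega}\\
\frac1d&=\frac1x+\frac1{N/2-x}+\sum_a\frac1{[(x-x_a)^2+\sqrt N]^{1/2}} .
\end{align}
The $x_a$ are resonances involving the third site. The ratios $x_a/N$ form a fixed finite subset of $(0,1/2)$, specified below. Equation \eqref{Omega} ensures that $0\le\tilde J\le J$. The duration is
\begin{equation}\label{duration}
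\int\frac{dx}{2\Omega}\le\frac1{2\lambda}\int\frac{dx}{d^{5/4}}+\frac{3\pi}{2J}=O\Big(\frac1\lambda+\frac1J\Big).
\end{equation}
This is where $N$ drops out: the bosonic enhancement $g$ of the hopping compensates for the length of the path. Since $d\ge ck_1$, we have $c\,d^{5/36}\le\Omega\le\lambda d^{5/4}$ for large $N$. With $\mu=d^{-1/30}$, this implies
\begin{equation}\label{small}
\Omega^{-1/4}=O(\mu),\qquad\Omega^{3/4}/d=O(\mu).
\end{equation}
We take $ds=dx/d$, so that $\rho=2\Omega/d$. All $s$ derivatives of $d$, $g$, $\omega$, and $\Omega$ are bounded by constants times these functions.

Write the amplitude of $\ket{k,n}$ as $e^{i\theta(k+n)}\Phi_n(z,\theta,t)$, evaluated at $z=k-x(t)$ and $\theta=\theta(t)$. We treat $z$ as continuous and $\theta$ as an independent angle. With $\phi=i\partial_z$, the operator $e^{i\phi}$ raises $k$ by one. Up to a scalar, $\Phi$ evolves under
\begin{equation}\label{ext}
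\begin{aligned}
&z^2+2\Omega(\phi-\sin\phi-\cos\phi)-\Omega Y-i\omega\partial_\theta\\
&\qquad+n(z+n-x)+B_{01}+B_2,
\end{aligned}
\end{equation}
where $Y=4\sqrt2\cos(\phi-\theta)+2\sqrt2\cos(\phi-2\theta+\pi/4)$. The term $B_{01}$ accounts for the difference between $g$ and the hopping factors $\sqrt{(k+1)(N-k-n)}$, and $B_2$ is the hopping to and from site 2. Hopping factors that involve unphysical occupations are defined to be zero, so that those occupations decouple. We replace all square roots containing $k$ by their Taylor polynomials in $z$ of degree $r=150$. For bounded $n$, the error in Eq.~\eqref{ext} is $O(\Omega[(|z|+1)/d]^{r+1})$ for all $z$.

Three substitutions bring Eq.~\eqref{ext} into the form required by Eq.~\eqref{hyp}. First, we extract from $\Phi$ a factor $e^{i\Lambda}$, where $\Lambda(\phi,\theta)$ is the trigonometric polynomial of zero mean with $\omega\partial_\theta\Lambda=\Omega Y$. This cancels $-\Omega Y$, shifts $z$ by $\partial_\phi\Lambda=O(\Omega/d)$, and adds $\partial_t\Lambda=O(\Omega^2/d^2)$. Second, we extract $\Omega^{-1/8}$ and set $z=\Omega^{1/4}y$, so that $\phi=i\Omega^{-1/4}\partial_y$. On Schwartz functions of $y$, Eq.~\eqref{small} shows that $e^{i\Lambda}$ is a scalar phase times $1+O(\mu)$. Third, we extract from $\Phi_n$ the weight $\kappa^n$, with
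\begin{equation}
\kappa=\lambda d^{-3/16}.
\end{equation}
The time dependence of the last two substitutions adds terms $O(\rho)$. On the component $\propto e^{i\ell\theta}$ with $n$ atoms on site 2, we now set
\begin{equation}\label{A}
A=\begin{cases}\sqrt\Omega\,(y^2-\partial_y^2-1),&(\ell,n)=(0,0),\\
\ell\omega-nx,&\text{otherwise}.\end{cases}
\end{equation}
We drop the scalar $\sqrt\Omega-2\Omega$ and call the remainder $B$. The projector $\Pi$ selects the Gaussian $e^{-y^2/2}$ in the $(0,0)$ component.

The contributions to $B$ are estimated as follows. The anharmonic part of the potential is $O(\Omega^{1/4})$. Both $B_{01}$ and the change of $z^2$ under the shift are $O(\Omega^{5/4}/d)$. By Eq.~\eqref{small}, these terms, as well as $\partial_t\Lambda$ and $\rho$, are $O(\mu\sqrt\Omega)$. Before weighting, $B_2=O(\tilde J\sqrt N)=O(\Omega/\sqrt d)$. Its part lowering $n$ thus becomes $O(\kappa\Omega/\sqrt d)=O(d^{-1/16}\sqrt\Omega)$, and its part raising $n$ becomes $O(d^{15/16})$. The remaining terms are $n(z+n)$ and the oscillator in the components $(\ell,n)\ne(0,0)$, and these are $O(\sqrt\Omega)=O(d^{5/8})$. Altogether, the output of $B$ is $O(\mu\sqrt\Omega)$ in the $(0,0)$ component and $O(\mu d)$ in all others.

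Each application of $B$ changes $n$ by at most one and $\ell$ by a bounded amount, so only finitely many detunings $\ell\omega-nx$ occur. For these values of $\ell$ and for $n\le2r$, we take as the $x_a$ their zeros $N\ell/(2\ell+n)$ in $(0,N/2)$. We multiply $B_2$ by a smooth cutoff that vanishes within a distance $N^{1/4}$ of each $x_a$ and equals one beyond twice this distance. The integrated residual due to this change is $O(\int dx/\sqrt N)=O(N^{-1/4})$. The recursion \eqref{rec} is local in time, so its components with $n\ge1$ vanish in the inner intervals. Everywhere else, and always for $n=0$ and $\ell\neq0$, we have $|\ell\omega-nx|\ge cd$. Hence Eq.~\eqref{hyp} holds with $\Gamma=\sqrt\Omega$.

Because $\Omega\ge1$, the norm of a vector obtained by sampling at integer $k$ is bounded by Schwartz seminorms in $y$. For the Gaussian it is also bounded below. The residual, including the Taylor remainder, is $O(d\mu^r)=O(d^{-4})$. For large $N$, the total error of the transport is therefore
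\begin{equation}
O\Big(\int d^{-4}\,dx+N^{-1/4}\Big)=O(\lambda^2).
\end{equation}
The approximate solution equals the Gaussian up to a phase and an error $O(\mu)$, and its part with $n\ge1$ is $O(\kappa)$. At the start, its width is $\Omega^{1/4}=O(\lambda^{-1/32})$. Up to an error $O(\lambda)$, the initial packet thus has $n=0$ and $|k-k_1|<\Delta k\equiv\lceil\lambda^{-1/20}\rceil$.

The same driving leaves the state $\ket0=\ket{0,0}$ almost untouched. To see this, we keep $k$ discrete, extract $e^{i\theta(k+n)}\kappa^{k+n}$, and apply the cutoff to the entire hopping. We take $A=\ell\omega-2x(k+n)$, and let $\Pi$ select $k=n=\ell=0$. The remainder $B$ consists of $q=O(1)$, terms $O(\rho)$, and the weighted hopping, which is $O(d^{15/16})$. Thus Eq.~\eqref{hyp} holds with $\Gamma=d$, and the error is again $O(\lambda^2)$. This solution stays within $O(\kappa)$ of a multiple of $\ket0$. At the start it equals, up to a phase,
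\begin{equation}\label{dressed}
\ket{0,0}+\alpha(\ket{1,0}+\ket{0,1})+O(\lambda^2),
\end{equation}
with $\alpha=O(\lambda k_1^{-3/16})$. At the end $\kappa\le\lambda^2$, provided that $m$ is large enough.

We now turn to the loading stage, which is described by Eq.~\eqref{h}. It ends with the displacement \eqref{disp} that turns $\ket0$ into the state \eqref{dressed}. Since $|\alpha|^2k_1=O(\lambda)$, the inverse displacement can be expanded to first order on the initial packet. The result has $n=0$ and $|k-k_1|\le\Delta k$, up to an error $O(\lambda)$. It therefore suffices to prepare an arbitrary state of this kind from $\ket{1,0}$ without disturbing $\ket{0,0}$.

For this purpose we use the pulses
\begin{equation}\label{pulse}
f=\frac{\beta\,E(t/T)}{T\sqrt{j+1}}\,e^{-i(2j+1)t-i\xi},
\end{equation}
where $E$ is a fixed smooth function of unit area with compact support in $(0,1)$. In the rotating frame, the energy of $\ket{k,n}$ is, up to a constant,
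\begin{equation}\label{energies}
(k-j)(k-j-1)+n(n+k-2j-1).
\end{equation}
Let $\Pi$ select a group of degenerate states, and suppose that no other state within $r$ hops has the same energy. Taking for $A$ the energies relative to this group and for $B$ the pulse, we obtain Eq.~\eqref{hyp} with $\Gamma=1$ and $\mu=\rho=1/T$. As $w_r$ vanishes at both ends of the pulse, the group is mapped into itself with error $O(T^{-r})$. Within the group, the evolution is that of $\Pi B\Pi$ up to $O(1/T)$.

Inspection of Eq.~\eqref{energies} gives three cases. (i) The pair $\ket{j,0},\ket{j+1,0}$ admits $r=1$ for $j\ge2$ and $r=30$ for $j>1000$. (ii) A single state $\ket{k,0}$ with $0<j-k\le2\Delta k\ll j$ admits $r=2$. (iii) The state $\ket{0,0}$ admits $r=\min\{2j,30\}$. During the pulse, its admixture is bounded as $w_1$ is, by $O(T^{-1}j^{-3/2})$.

In case (i) the transition probability is $\sin^2\beta+O(1/T)$, so by continuity some $\beta\in(0,\pi/2)$ makes it exactly $1/2$. Changing $\xi$ conjugates the propagator by the phases $e^{-i\xi(k+n)}$. Two such pulses, or their inverses, can empty the level $j+1$ whatever the two amplitudes are, with error $O(T^{-r})$. The phase of the first is chosen to equalize their moduli, and that of the second to make them cancel. Starting from the desired state and working backwards \cite{Law}, we empty the levels one by one from the top until only $\ket{2,0}$ remains.

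For $j\ge k_1-\Delta k$ we take $T=\lambda^{-9/10}$. By (ii), the other occupied levels only acquire phases, with a total error $O(\Delta k^{3/2}T^{-2})=O(\lambda)$. For smaller $j$ no other level is occupied, and we take
\begin{equation}
T=\lambda^{-1}j^{-3/2}+\lambda^{-1/10}.
\end{equation}
All durations add up to $O(1/\lambda)$, and the admixture in (iii) is always $O(\lambda)$. Each pulse with $j\le1000$ causes an error $O(\lambda)$ in (i) and $O(\lambda^2)$ in (iii). Each of the $O(1/\lambda)$ others causes an error $O(\lambda^3)$ in both.

The step from $\ket{1,0}$ to $\ket{2,0}$ needs separate treatment, because $\ket{2,1}$ is also resonant for $j=1$. These three states admit $r=1$, and we take $T=1/\lambda$. The pulse couples $\ket{2,0}$ to the bright state
\begin{equation}
(\sqrt2e^{i\xi}\ket{1,0}+e^{-i\xi}\ket{2,1})/\sqrt3,
\end{equation}
and a full Rabi cycle reverses the sign of the latter. Two full cycles with phases $\xi_1$ and $\xi_2$ leave the amplitude $(1+8e^{2i(\xi_2-\xi_1)})/9$ on $\ket{1,0}$ and the rest on $\ket{2,1}$. For $\cos2(\xi_2-\xi_1)=-11/16$, this amplitude has modulus $\sqrt{2/3}$. The state is then bright for some $\xi_3$, and half a cycle transfers it to $\ket{2,0}$. The loading is now complete, with error $O(\lambda)$ for the packet and $O(\lambda^2)$ for $\ket0$.

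The last stage stops the packet. We now write $z=k-N/2$ and use $\tilde J=u(t)/N$ with bounded $u\ge0$. For $N\to\infty$ the dynamics near $z=0$ is that of the rotor $z^2-u\cos\phi$. Indeed, a rotor solution has bounded moments of $z$, so its residual in Eq.~\eqref{H} vanishes as $N^{-1/2}$. So does the residual of $\ket0$. Short pulses thus realize the kicks $e^{i\beta\cos\phi}$ with $\beta\ge0$. The packet arrives at $z=-m$ with $\Omega\to\lambda m^{5/4}$. Up to $O(m^{-1/30})$, its envelope in the $\phi$ representation is $\exp[-\zeta(\phi-\phi_0)^2/2]$ with $\zeta=\sqrt\Omega$. Free evolution for a time $t$ moves $\phi_0$ by $-2mt$ and adds $2it$ to $1/\zeta$.

We first wait until $\phi_0=0$ modulo $2\pi$, which distorts the envelope by $O(\sqrt\Omega/m)$. A kick of strength $\beta$ then acts as a lens \cite{Ammann} and gives $\zeta=\sqrt\Omega+i\beta$, with an error $O(\beta/\Omega)$ from the quartic term. We choose the root $\beta\simeq2m/\pi$ of
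\begin{equation}
\frac{\beta}{\Omega+\beta^2}=\frac\pi{2m}.
\end{equation}
After a further time $\pi/(4m)$, the envelope is real, is centered at $\phi_0=-\pi/2$, and has width $O(\Omega^{1/4}/m)$. A kick of strength $m$ now shifts the mean of $z$ to zero, with an error $O(\Omega^{3/4}/m^2)$ from the cubic term. All remainders are bounded by polynomials times narrow Gaussians in $\phi$, so Poisson summation carries these estimates over to integer $k$. They all vanish for $m\to\infty$, and we fix $m$ such that they and $m^{-1/30}$ are below $\lambda$.

Up to a phase, the final Gaussian is real in the $\phi$ representation. It is thus invariant under complex conjugation of the Fock amplitudes combined with $z\to-z$, which is the exchange $\Sigma$ of sites 0 and 1. The propagator $W_{1/2}$ of the three stages therefore satisfies
\begin{equation}
\begin{aligned}
W_{1/2}\ket{0;1}&=e^{i\gamma_1}\Sigma\,W_{1/2}^*\ket{0;1}+O(\lambda),\\
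W_{1/2}\ket0&=e^{i\gamma_0}W_{1/2}^*\ket0+O(\lambda^2),
\end{aligned}
\end{equation}
for some phases $\gamma_0,\gamma_1$, where the star denotes complex conjugation in the Fock basis. Since $\hat H$ is real and symmetric, the reversed waveform has the propagator $W_{1/2}^T=(W_{1/2}^*)^{-1}$, which commutes with $\Sigma$. Hence $W_{1/2}^TW_{1/2}$ maps $\ket{0;1}$ to $e^{i\gamma_1}\ket{1;0}+O(\lambda)$ and $\ket0$ to $e^{i\gamma_0}\ket0+O(\lambda^2)$. In the second half, the state that started in $\ket0$ retraces the complex conjugate of its path up to a phase and $O(\lambda^2)$, so its $Q$ component remains $O(\lambda)$. A final pause adjusts $\gamma_1-\gamma_0$ to $\gamma$, because $D=N-1$ on $\ket{1;0}$. Permutation symmetry gives the other cases of Eq.~\eqref{W}, and the proof of Eq.~\eqref{main} is complete.

If the purity may drop at intermediate times, four exchange pulses suffice. For $j=0$ and $T=1/\lambda$, the pulses \eqref{pulse} rotate between $\ket l$ and $b\ket l/\sqrt2$ with error $O(\lambda)$, since the group $\ket{0,0},\ket{1,0},\ket{0,1}$ admits $r=1$. One $\pi$ pulse takes each component $\sigma$ of $\ket0$ to $\tilde\sigma=b\sigma/\sqrt2$. Two $\pi$ pulses with different phases implement $Z(\xi)=\exp(i\xi bb^\dagger/2)$ on the states $\ket{l;l'}$, up to a common phase. We apply
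\begin{equation}
SZ(\xi)S\,Z(\xi')\,SZ(\xi)S .
\end{equation}
The symmetric component acquires the phase $2\xi+\xi'$. For the other one, $\bra{\tilde\sigma}S\ket{\tilde\sigma}=-1/2$, and the plane spanned by $\tilde\sigma$ and $S\tilde\sigma$ is invariant. Its return amplitude is
\begin{equation}
e^{i\xi'}\nu^2+\tfrac3{16}(e^{i\xi}-1)^2,\qquad\nu=(3+e^{i\xi})/4,
\end{equation}
which equals $-e^{i\xi}$ for $\xi'=\xi+\pi-2\arg\nu$. The phase difference $2\xi-2\arg\nu$ runs continuously from $0$ to $2\pi$ as $\xi$ runs from $0$ to $\pi$, and we set it to $4\pi/3$. A last $\pi$ pulse then yields the state \eqref{target} with error $O(\lambda)$, in a total time $O(1/\lambda+1/J)$. Taking $\lambda$ to be a small multiple of $\sqrt\eps$ proves Eq.~\eqref{free}.

These results also cover the semiclassical scaling of Ref.~\cite{VBKS}, in which $(N+3/2)U/J$ rather than $U/J$ is held fixed. There $J\ge U$ for large $N$, so we may use the protocol designed for the hopping bound $U$, whose threshold $N_0$ depends only on $\eps$. Together with Eq.~\eqref{low2}, it shows that $\tau$ is of order $\hbar/(\eps^{3/2}U)$. In units of $\hbar/J$, the optimal triple-NOON time then grows linearly with $N$, in place of the exponential growth expected for undriven tunneling.

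In conclusion, a periodic modulation of a single bounded hopping parameter makes the rate of collective tunneling independent of the particle number. Equation \eqref{main} determines the trade-off between time and purity up to constant factors at large $N$. The hopping is the limiting resource for $J\lesssim\sqrt\eps\,U$. In this regime the result holds equally for a time-averaged purity, as used in Ref.~\cite{VBKS}, because Eq.~\eqref{low1} involves only the average over the protocol. For stronger hopping, the interaction sets a limit at fixed instantaneous purity that no one-body control can overcome.

The upper bounds are asymptotic statements about the ideal model \eqref{H}. We have not evaluated $C$ or $N_0$, both of which are large in our proof, and we claim no numerical improvement at $N=5$. The waveform depends on $N$, which must be known, and it contains frequencies of order $NU/\hbar$. Atom loss, higher bands, and asymmetries between the sites are not included, and all of them become more restrictive as $N$ grows. Whether a numerically optimized exchange pulse outperforms existing protocols at moderate $N$ remains open.

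\end{document}
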